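\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\Np}{\Gamma^+}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\title[Minimum broadcast graphs]{Five infinite families of minimum broadcast graphs\\ and the linear term of the broadcast function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the broadcast function $B(n)$, the least number of edges in an $n$-vertex graph in which any vertex can spread a message to all the others in $\ceil{\log_2 n}$ rounds of telephone calls.
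It was known exactly for two infinite families, $n=2^k$ and $n=2^k-2$.
For all large $k$ we show that $B(2^k-1)=\ceil{k^2(2^k-1)/(2k+2)}$, matching a lower bound of Labahn from 1994, and we determine $B(2^k-c)$ exactly for $c=3,4,5,6$.
We also determine $B(n)$ to within $o(n)$ whenever the minimum degree forced by $n$ tends to infinity.
Our graphs are random.
Each broadcast is steered through a reserved set of vertices, which guarantees a matching for the last round.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{The model}
Telephone broadcasting is one of the oldest models of communication in networks; see the survey~\cite{HHL}.
One vertex of a simple graph, the \textbf{originator}, holds a message.
In each \textbf{round}, every informed vertex may \textbf{call} one neighbour, who then becomes informed.
The number of informed vertices can at most double in a round, so informing $n$ vertices takes at least $\ceil{\log n}$ rounds.
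(All logarithms are to base~2.)

An $n$-vertex graph is a \textbf{broadcast graph} if $\ceil{\log n}$ rounds suffice from every originator.
In 1979, Farley, Hedetniemi, Mitchell and Proskurowski~\cite{FHMP} asked for the least number $B(n)$ of edges in such a graph.
A broadcast graph with $B(n)$ edges is a \textbf{minimum broadcast graph}.

\subsection{Our contribution}
The lower bounds on $B(n)$ are local: a vertex of small degree that is informed early runs out of neighbours to call, and only a limited amount of such idleness can be afforded.
We show that bounds of this kind give the exact answer for five infinite families of orders, and give the answer to within $o(n)$ whenever $B(n)/n$ is large.

The difficulty is that a broadcast near the optimum has no room for error.
When $n=2^k-1$, a single call may be missed in the entire broadcast.
Earlier constructions obtain such precision from algebraic structure, which leaves little freedom in the degrees.
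We instead prescribe the degrees and the few adjacencies that the lower bound demands, and choose everything else at random.
We then prove that, in such a graph, a broadcast that starts well enough can be finished without any further loss.

\subsection{Our results}
Our first result shows that Labahn's lower bound~\cite{Labahn} is attained for all large $k$.

\begin{theorem}\label{thm:one}
For all sufficiently large $k$,
\[
B(2^k-1)=\ceil{\frac{k^2(2^k-1)}{2(k+1)}}.
\]
\end{theorem}

The same method settles the four families studied by Sacl\'e~\cite{Sacle}.

\begin{theorem}\label{thm:four}
For all sufficiently large $k$,
\[
B(n)=
\begin{cases}
\ceil{\frac12\big((k-2)n+z\big)} & \text{if } n=2^k-3,\\[3pt]
\ceil{\frac n2\big(k-2+\frac2k\big)} & \text{if } n=2^k-4,\\[3pt]
\ceil{\frac n2\big(k-2+\frac1{k-1}\big)} & \text{if } n=2^k-5,\\[3pt]
\ceil{\frac n2\big(k-2+\frac1k\big)} & \text{if } n=2^k-6.
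\end{cases}
\]
Here $z$ is the least integer for which some integer $w$ satisfies
\begin{equation}\label{eq:z}
2n-z-2\floor{z/3}\;\le\;(k-2)w\;\le\;(k-1)z-n .
\end{equation}
\end{theorem}

The number $z$ is either $z_0=\ceil{9n/(3k+2)}$ or $z_0+1$.
Indeed, the interval in \eqref{eq:z} is empty for $z<z_0$, and it has length more than $k-2$ for $z=z_0+1$.

To treat general $n$ we need some parameters. Throughout the paper,
\[
k=\ceil{\log n},\qquad c=2^k-n,\qquad j=\floor{\log(c+1)},\qquad d=k-j .
\]
As we recall below, a broadcast graph has minimum degree at least $d$, because an originator of degree $d$ can inform at most $2^k-2^j+1$ vertices.
We measure how close $n$ is to this limit by the real number $s\in[0,j]$ defined by
\begin{equation}\label{eq:s}
c=(2^j-1)+(2^{j-s}-1).
\end{equation}

\begin{theorem}\label{thm:general}
As $d\to\infty$, uniformly in $n$,
\[
B(n)=\frac n2\left(d+\min\Big\{1,\frac{s^2}{2d}\Big\}+O\Big(\frac{\log d}{\sqrt d}\Big)\right).
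\]
\end{theorem}

Thus the optimal average degree does not jump when the minimum degree does.
It climbs from $d$ to $d+1$ along a parabola in $s$.
We have not tried to optimise constants, and the values of $k$ and $d$ for which our proofs apply are very large.
For bounded $d$, the asymptotic value of $B(n)/n$ remains open.

\subsection{Outline}
Section~\ref{sec:background} fixes a convention and reviews earlier work.
Section~\ref{sec:lemmas} describes the approach and proves the lemmas on the random host graph.
Section~\ref{sec:strategy} presents the broadcast strategy and proves Theorems~\ref{thm:one} and~\ref{thm:four}.
Section~\ref{sec:general} proves Theorem~\ref{thm:general}.
It uses the same strategy, together with an extra construction for the case where $d$ is much smaller than $k$.

\section{Background}\label{sec:background}

First, a convention.
A \emph{scheme} is a schedule of calls from one originator in which every call informs a new vertex.
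In a scheme of $k$ rounds, the \emph{loss} of an informed vertex is the sum of $2^{k-r}$ over the rounds $r\le k$, after it was informed, in which it makes no call.
Each round doubles the number of informed vertices, less the number of idle ones. Hence
\begin{equation}\label{eq:identity}
\text{the number of vertices informed}\;=\;2^k-\text{the total loss}.
\end{equation}
If a vertex is informed in round $t$ (with $t=0$ for the originator) and makes at most $b$ calls, then
\begin{equation}\label{eq:loss}
\text{its loss}\;\ge\;2^{k-t-b}-1 .
\end{equation}
Equality holds if $t+b\le k$ and it calls in exactly the rounds $t+1,\dots,t+b$.
A scheme that informs all $n$ vertices has total loss $c$.
Applying \eqref{eq:loss} to the originator shows that a broadcast graph has minimum degree at least $d$.

\medskip

For $n=2^k$ the hypercube meets this degree bound~\cite{FHMP}.
For $n=2^k-2$ it is met by the $(k-1)$-regular graphs of Khachatrian and Haroutunian~\cite{KH} and of Dinneen, Fellows and Faber~\cite{DFF}.
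To our knowledge these were the only infinite families for which $B(n)$ was known.
Labahn~\cite{Labahn} proved the lower bound in Theorem~\ref{thm:one} and attained it for $n=63$, and Harutyunyan~\cite{Har} attained it for $n=127$.
Sacl\'e~\cite{Sacle} gave lower bounds for $n=2^k-3,\dots,2^k-6$, and attained them for small $k$.
Our lower bounds are counting arguments of the same kind as theirs.
We include the proofs because we need the exact optimum.

\medskip

For general $n$, Grigni and Peleg~\cite{GP} showed that $B(n)=\Theta(L(n)\,n)$, where $L(n)\in\{d-1,d\}$ is the number of leading ones in the binary expansion of $n-1$.
Their lower and upper bounds are about $L(n)n/2$ and $L(n)n$.
Many later constructions combine binomial trees, hypercubes and Kn\"odel graphs; see \cite{BFP,HL,AHR}, and \cite{FH} for a recent account.
As far as we know, the factor of two persisted for $L(n)=o(\log n)$.
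Theorem~\ref{thm:general} removes it and gives the next term.
In Section~\ref{sec:hubs} we borrow from \cite{GP,HL} the idea of hanging binomial trees from a small, well-connected set of vertices.

\medskip

Our other tools come from the study of random graphs.
We use the configuration model~\cite{Bol}, with a switching that removes short cycles in the manner of Erd\H{o}s and Sachs~\cite{ES}.
We grow trees by the method of Friedman and Pippenger~\cite{FP}, in the form that allows steps to be undone~\cite{FFP,DKN}.
Montgomery~\cite{Mon} used this method to make a tree cover a prescribed set before matching its leaves.
Molloy, Pra\l{}at and Sorkin~\cite{MPS} protect the out-degrees of a random digraph during the early phases of a construction, so that Hall's theorem can finish it; we do this too.
The usual tree embedding theorems do not apply here, because our trees use \emph{every} edge at some vertices of the host.

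\section{Outline, and lemmas on the host graph}\label{sec:lemmas}

Our graphs will be random realisations of a \emph{frame}, which prescribes the degrees and forces each ordinary vertex to have a few special neighbours.
A broadcast is then planned in three phases.

\textbf{Phase 1} plans all the calls of the vertices that are informed early.
They must use nearly all of their edges, and all unavoidable loss occurs here.
Lemma~\ref{lem:requests} lets us do this while taking only five outer neighbours from any vertex that is needed later.

\textbf{Phase 2} plans the remaining calls, except those of the last round.
It uses Lemma~\ref{lem:extension} to steer them through every vertex of a reserved set, given by Lemma~\ref{lem:reserve}.

\textbf{Phase 3} finds the last round as a matching.
Every uninformed vertex has many neighbours in the reserved set, and this is what makes Hall's condition hold.

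\medskip

From now on $d$ is sufficiently large, and asymptotic notation refers to $d\to\infty$.

A \emph{frame} has a vertex set $V$ of size $N$, where $2^{d/2}\le N\le 2^{200d}$.
This set is split into \emph{ordinary} vertices $V_0$ and \emph{special} vertices $W$, and there is a fixed forest $F$ on $W$.
Each vertex carries some \emph{inner} and some \emph{outer} points (half-edges).
Its degree is its number of points plus its degree in $F$.
The points are partitioned into \emph{groups}, and each group is split into two \emph{sides} of the same size, which is at least $N/d^2$.
We require the following.
\begin{enumerate}[label=(F\arabic*)]
\item Every vertex has at least $d-d^{2/3}$ outer points and degree at most $d+d^{2/3}$. Also, $|W|\le Nd^{-1/3}$.
\item One group, the \emph{main group}, contains all outer points of ordinary vertices.
At each vertex, the numbers of points on the two sides of this group differ by at most one.
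\item Every other group containing an outer point is a \emph{layer}.
One side of a layer consists of one inner point from each ordinary vertex.
The other side consists of outer points from at most $3N/d$ special vertices.
\end{enumerate}
When we describe a frame we will list only the groups other than the main one, which takes all remaining points.
If their number is odd, we add one outer point at an ordinary vertex.
They can then be split as in (F2).

A \emph{realisation} pairs the two sides of every group bijectively.
The pairs, together with $F$, form a multigraph on $V$.
Each vertex has two \emph{ports}, namely its set of inner points and its set of outer points.
For a set $X$ of ports, $\Gamma(X)$ is the set of vertices carrying the partners of their points.

We fix
\[
\eps=2^{-10},\qquad \beta=10^{-10},\qquad a=\floor{\eps d/10},\qquad m=\ceil{6N/(\eps a)} .
\]
We \emph{mark} $a$ outer points at each vertex, arbitrarily.
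For $X\subseteq V$, the set $\Np(X)$ of \emph{out-neighbours} consists of the vertices carrying the partners of the marked points of $X$.

\begin{lemma}[host]\label{lem:host}
Every frame has a realisation $G$ that is simple, has girth greater than $20$, and has the following properties.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $|\Gamma(X)|\ge\sum_{p\in X}(|p|-4)$ for every set $X$ of at most $N/d^{11}$ ports.
\item $|\Np(X)|\ge(1-\frac1{2000})a|X|$ for every $X\subseteq V$ with $|X|\le\beta N/a$.
\item $|\Np(X)|>(1-\eps)N$ for every $X\subseteq V$ with $|X|\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a cycle \emph{short} if its length is at most 20; loops and double edges count as cycles.
Let $\xi\zeta$ and $\xi'\zeta'$ be pairs of one group, with $\xi$ and $\xi'$ on the same side, whose edges are at distance more than 20.
A \emph{switching} replaces them by $\xi\zeta'$ and $\xi'\zeta$.
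Given $\xi\zeta$, the distance condition excludes at most $d^{22}$ pairs.

A short cycle created by a switching must use both new edges.
The rest of it must consist of a path joining the ends of $\xi\zeta$ and a path joining the ends of $\xi'\zeta'$.
Its length is therefore the sum of the lengths of two old cycles.
In particular, switchings preserve the absence of short cycles.

Take a realisation that lexicographically minimises the numbers of cycles of lengths $1,2,\dots,20$.
If it had a short cycle, a shortest one would contain an edge outside $F$, and switching that edge would contradict minimality.
So realisations without short cycles exist.
Let $G$ be a uniformly random one.

Condition on any set of exposed pairs.
Suppose that $f$ of them lie in a group whose sides have size $M$, and let $\xi,\zeta$ be unexposed points on opposite sides of that group.
Each outcome containing $\xi\zeta$ admits at least $M-f-d^{22}$ switchings of $\xi\zeta$ that keep the exposed pairs.
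The result of such a switching determines both the switching and the original outcome. Hence
\begin{equation}\label{eq:switch}
\Pr(\xi\text{ is paired with }\zeta\mid\text{the exposed pairs})\le\frac1{M-f-d^{22}}
\end{equation}
whenever the denominator is positive.
We show that each of (E1)--(E3) fails with probability $o(1)$.
We use the standard bound $\Pr(\operatorname{Bin}(t,\pi)\ge u)\le(et\pi/u)^u$.

For (E1), fix $x\le N/d^{11}$ ports.
Expose the partners of their at most $2dx$ points in turn, skipping any point that is already paired.
An exposure is a \emph{hit} if it lands on a vertex that carries one of the ports or has been reached before.
There are no more skipped points than hits, so a violation of (E1) needs at least $2x$ hits.
The vertices in question carry at most $6d^2x$ points, so by \eqref{eq:switch} each exposure is a hit with conditional probability at most $12d^4x/N$.
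The probability that (E1) fails is therefore at most
\[
\sum_{1\le x\le N/d^{11}}\Big(\frac{2eN}{x}\Big)^x\Big(\frac{12e\,d^5x}{N}\Big)^{2x}
\le\sum_{x\ge1}\Big(\frac{6000}{d}\Big)^x=o(1).
\]

For the other two properties we expose only partners of marked points.
In the main group we have $M\ge(1-o(1))dN/2$ and $f\le\eps dN/10$, and each vertex has at most $(1+o(1))d/2$ points on a side.
In a layer we have $M=(1-o(1))N$ and $f\le0.3\eps N$, and each vertex carries at most one possible partner.
In both cases, \eqref{eq:switch} shows that an exposure lands in a given set $Y\subseteq V$ with conditional probability at most
\begin{equation}\label{eq:land}
\frac{|Y|}{(1-0.4\eps)N}.
\end{equation}

For (E2), fix $x$ vertices, with $y=ax/N\le\beta$, and define hits as before.
A violation needs at least $ax/4000$ hits, and each exposure is a hit with probability at most $2y$.
This has probability at most $(8000e\,y)^{ax/4000}\le y^{ax/8000}$.
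There are at most $(ea/y)^x$ sets of size $x$, so (E2) fails with probability at most
$\sum_{x\ge1}(ea\,\beta^{a/8000-1})^x=o(1)$.

For (E3), fix $X$ of size $m$ and $Y$ of size $\ceil{\eps N}$.
At least $am/2\ge3N/\eps$ exposures are made from $X$.
By \eqref{eq:land}, each misses $Y$ with conditional probability at most $(1-\eps)/(1-0.4\eps)\le1-\eps/2$.
So (E3) fails with probability at most $4^Ne^{-3N/2}=o(1)$.
\end{proof}

We call a graph $G$ as in Lemma~\ref{lem:host} a \emph{host}.

\begin{lemma}[reserve]\label{lem:reserve}
Every host has a set $A$ of at most $N/200$ vertices such that each vertex has between $a/800$ and $a/200$ out-neighbours in $A$.
\end{lemma}

\begin{proof}
Partition $V$ into cells of sizes between $a$ and $2a$.
Put each vertex in $A$ independently with probability $1/400$.
For each cell and each out-neighbourhood, consider the event that the proportion of it in $A$ is outside $[1/800,1/200]$.
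By Chernoff's bound each such event has probability at most $\pi=e^{-\Omega(d)}$.
Each is mutually independent of all but $\Delta=O(d^2)$ of the others.
Since $e\pi(\Delta+1)\le1$, the Lov\'asz Local Lemma~\cite{AS} shows that with positive probability none occurs.
\end{proof}

The next lemma is the Friedman--Pippenger argument.
Consider any finite family of objects $p$, each with a set $\Gamma(p)\subseteq V$ and an integer \emph{quota} $q(p)\ge0$, and a set $U\subseteq V$ of \emph{used} vertices.
For a set $X$ of objects put
\[
\phi(X)=\Big|\bigcup_{p\in X}\Gamma(p)\setminus U\Big|-\sum_{p\in X}q(p).
\]
For a positive integer $\mu$, the state $(U,q)$ is \emph{$\mu$-good} if $\phi(X)\ge0$ whenever $|X|\le2\mu$.

\begin{lemma}[extension]\label{lem:extension}
Let $(U,q)$ be $\mu$-good, and let $p$ be an object.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $q(p)\ge1$, and that $\phi(X)>0$ whenever $\mu<|X|\le2\mu$.
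Then there is $y\in\Gamma(p)\setminus U$ such that adding $y$ to $U$ and lowering $q(p)$ by one gives a $\mu$-good state.
\item If $y\in\Gamma(p)\cap U$, then removing $y$ from $U$ and raising $q(p)$ by one gives a $\mu$-good state.
\end{enumerate}
\end{lemma}

\begin{proof}
The operation in (ii) decreases no value of $\phi$.
For (i), call $X$ \emph{tight} if $|X|\le2\mu$ and $\phi(X)=0$.
Tight sets have size at most $\mu$.
Since $\phi$ is submodular, the union of two tight sets is tight.
So the union $X_0$ of all tight sets not containing $p$ is tight.
As $\phi(X_0\cup\{p\})\ge0$ and $q(p)\ge1$, some $y\in\Gamma(p)\setminus U$ lies in no $\Gamma(p')$ with $p'\in X_0$.
Using this $y$ does not change $\phi$ on sets containing $p$, or on tight sets avoiding $p$.
It lowers every other value by at most one.
\end{proof}

\begin{lemma}[requests]\label{lem:requests}
Let $T_0$ be a rooted tree of height at most $9$ in a host, possibly a single vertex.
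Call a vertex \emph{spent} if it has a child in $T_0$, and start with $U=V(T_0)$.
A \emph{request} names a port $p$ of an unspent vertex.
It is answered by a vertex of $\Gamma(p)\setminus U$, which is then added to $U$.

Any adaptively chosen sequence of requests can be answered, provided that each port $p$ named is named at most $|p|-5$ times and that $|U|\le N/d^{12}$ throughout.
Moreover, at the end, every unspent vertex whose outer port was never named has at most $5$ out-neighbours in $U$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:extension} to the ports of size at least 5 at unspent vertices, with $q(p)=|p|-5$ and $\mu=\floor{N/(2d^{11})}$.
As the girth exceeds 20, an unspent vertex has at most one neighbour in $V(T_0)$.
So by (E1) the initial state is $\mu$-good.
If $\mu<|X|\le2\mu$, then at all times (E1) gives $\phi(X)\ge|X|-|U|>0$.
Thus Lemma~\ref{lem:extension}(i) answers every request.
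The last assertion is the inequality $\phi(\{p\})\ge0$ for the outer port $p$.
\end{proof}

\section{Broadcast Strategy and Analysis}\label{sec:strategy}

In Sections~\ref{sec:p1}--\ref{sec:p3}, $G$ is any host and $k$ is an integer with $N\le2^k\le1.01N$.
We put
\[
H=\floor{\beta\eps a/100}=\Theta(d).
\]

\subsection{Phase 1: The opening}\label{sec:p1}

Call a vertex of a $k$-round scheme \emph{early} if it is informed before round $k-H$.
An \emph{opening} is a $k$-round scheme in which only early vertices make calls, and which is built as follows.
We first prescribe the calls along a tree $T_0$ of height at most 9, rooted at the originator.
Each further call is made by an unspent vertex, to the answer of a request at one of its ports, within the quotas of Lemma~\ref{lem:requests}.

Let $S$ be the set of vertices informed by an opening.
There are at most $2^{k-H}$ early vertices, and each makes at most $k$ calls, so
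\begin{equation}\label{eq:S}
|S|\le(k+1)2^{k-H}\le2^{-H/2}N .
\end{equation}
Hence the size condition in Lemma~\ref{lem:requests} holds automatically.
The vertices of $S$ that are not early are the \emph{roots}.
By Lemma~\ref{lem:requests},
\begin{equation}\label{eq:five}
\text{each root and each vertex outside $S$ has at most 5 out-neighbours in $S$.}
\end{equation}

The choice of opening depends on the application. The other two phases do not, and they prove the following.

\begin{lemma}[completion]\label{lem:completion}
If the early vertices of an opening have total loss at most $2^k-N$, then the opening extends to a $k$-round scheme that informs all of $G$.
\end{lemma}

\subsection{Phase 2: Informing the reserve}\label{sec:p2}

A node of \emph{order} $h$ in a binomial tree has one child of each order $0,\dots,h-1$.
Its subtree has $2^h$ nodes, of which $2^{h-\ell-1}$ have order $\ell$, for each $\ell<h$.
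For each root, informed in round $k-h$ say, take an abstract binomial tree of order $h\le H$ and identify its top node with that root.
Let $\cF$ be the resulting forest.
An embedding of part of $\cF$ extends the opening, with a node of order $\ell$ being called in round $k-\ell$.

In the opening, a root of order $h$ has loss $2^h-1$.
So \eqref{eq:identity} and the hypothesis of Lemma~\ref{lem:completion} give
\begin{equation}\label{eq:capacity}
N\;\le\;|S|+\#\{\text{non-root nodes of }\cF\}\;\le\;2^k .
\end{equation}
Let $A$ be given by Lemma~\ref{lem:reserve}.
In this phase we embed all non-root nodes of positive order into $V\setminus S$, so that their images include $A\setminus S$.

\subsubsection{The initial state}
We use Lemma~\ref{lem:extension} with $\mu=m$.
The objects are the roots and the vertices outside $S$, each with its out-neighbourhood and with quota $2H$.
Initially $U=S\cup A$.

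No quota will ever exceed $2H$, so any $2m$ objects have total quota at most $4mH\le\beta N/4$.
If $|X|\le\beta N/a$, then (E2), \eqref{eq:five} and Lemma~\ref{lem:reserve} give
\[
|\Np(X)\setminus U|\ge\Big(a-\frac a{2000}-5-\frac a{200}\Big)|X|\ge\frac a2|X|\ge2H|X| .
\]
For larger $X$, applying this to a subset gives $|\Np(X)\setminus U|\ge\beta N/3$.
Thus the initial state is $m$-good.

We will always have $|U|\le0.6N$.
By (E3), this ensures that $\phi(X)>0$ for $m<|X|\le2m$.
So Lemma~\ref{lem:extension}(i) can give a new neighbour to any object with positive quota.

\subsubsection{Sources}
Let $b=\lceil\sqrt d\rceil$ and $\nu_i=\ceil{\eps N/b^i}$.
Let $I$ be the least $i$ with $\nu_i=1$, and put $R=2I+3$.
Since $N\le2^{200d}$, we have $R=O(d/\log d)$.

By \eqref{eq:S}, the trees of $\cF$ of order at most $R$ have at most $2^R|S|=o(N)$ nodes in all.
So by \eqref{eq:capacity}, the set $\cR$ of nodes of order $R$ has size at least $(1-o(1))2^{-R-1}N$.
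Choose disjoint subsets $\cR_0,\dots,\cR_I$ with $|\cR_i|\ge2^{-i-2}|\cR|$.
An \emph{$i$-source} is a node of order $2i+2$ that descends from a node of $\cR_i$.
The subtrees of all the sources are disjoint, and
\begin{equation}\label{eq:sources}
\#\{i\text{-sources}\}=2^{R-2i-3}|\cR_i|\ge2^{-3i-7}N .
\end{equation}
Embed all sources and their ancestors by Lemma~\ref{lem:extension}(i), parents before children.

\subsubsection{Connections}
Call a vertex of $A\setminus S$ \emph{waiting} if it is not yet the image of a node.
For $i=0,1,\dots,I$ in turn, we repeat the following step while at least $\nu_i$ vertices are waiting.
\begin{enumerate}[label=(C\arabic*)]
\item Choose $\nu_i$ waiting vertices, and the images of $\nu_i$ $i$-sources that have no embedded child.
\item From each of these two sets, use Lemma~\ref{lem:extension}(i) to grow a forest whose successive levels have sizes $\nu_i,\nu_{i-1},\dots,\nu_0$, with at most $b$ children per vertex.
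\item The two last levels have size $\nu_0\ge\eps N\ge m$, so by (E3) an edge joins them.
This gives a path of length $2i+1$ from the image of a source to a waiting vertex.
\item Remove all new vertices that are not on this path by Lemma~\ref{lem:extension}(ii), restoring the quotas of their parents.
\item Starting at the source, embed along the path the descending chain of nodes of orders $2i+2,2i+1,\dots,1$.
\end{enumerate}

Each step uses up one $i$-source and one waiting vertex.
So (C1) is always possible if, when stage $i$ begins, there are at least as many $i$-sources as waiting vertices.
For $i=0$ at most $N/200$ vertices are waiting, and for $i\ge1$ at most $\nu_{i-1}-1\le2^{-10}b^{1-i}N$ are.
In both cases \eqref{eq:sources} suffices.
After stage $I$, no vertex is waiting.
We then embed all remaining nodes of positive order by Lemma~\ref{lem:extension}(i).

We must check the quotas and the size of $U$.
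Between steps, a vertex has spent at most one unit of quota for each embedded child of its node, and at most one further unit if it lies on a connecting path.
This is at most $H$ in all. A step spends at most $b<H$ more, so quotas remain positive.
At most $2^{k-1}$ nodes have positive order, and the two forests in (C2) have at most $5\eps N$ vertices. Thus, at all times,
\[
|U|\le|S|+|A|+2^{k-1}+5\eps N\le0.6N .
\]

\subsection{Phase 3: The last round}\label{sec:p3}

Every vertex of $U$ is now informed by our scheme.
Let $C$ be the set of images of nodes of positive order; these vertices are free to call in round $k$.
Let $D=V\setminus U$.
Then $A\setminus S\subseteq C$ and $|D|\ge0.4N$.
The nodes not yet embedded are the children of order 0, one for each vertex of $C$.
So \eqref{eq:capacity} gives $|D|\le|C|$.

It remains to match $D$ into $C$, and we check Hall's condition for $X\subseteq D$.
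Suppose first that $|X|\le\beta N/a$.
At least $(a/800-5)|X|$ marked points of $X$ lead into $A\setminus S$.
By (E2), they reach at least
\[
\Big(\frac a{800}-5-\frac a{2000}\Big)|X|\ge\frac{a|X|}{2000}\ge|X|
\]
distinct vertices.
If $\beta N/a<|X|\le m$, then a subset of $X$ already has at least $\beta N/3000\ge m$ neighbours in $C$.

Finally, suppose that $|X|>m$ and that $X$ has fewer than $|X|$ neighbours in $C$.
Let $Y$ be the set of vertices of $C$ with no neighbour in $X$.
By (E3) we have $|Y|<\eps N$. Also,
\[
|\Np(Y)\cap D|\le|D|-|X|\le|C|-|X|<|Y| .
\]
If $|Y|\le2m$, this contradicts the fact that the state is $m$-good with positive quotas.
If $|Y|>2m$, it contradicts (E3), which gives $|\Np(Y)\cap D|\ge0.4N-\eps N$.

So the matching exists, and its edges are the remaining calls of round $k$.
This proves Lemma~\ref{lem:completion}.\qed

\subsection{The orders $2^k-1$}\label{sec:one}

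We first reduce Theorems~\ref{thm:one} and~\ref{thm:four} to a condition on paths with four vertices.
Let $c\in\{1,3,4,5,6\}$.
Then $d=k-1$ if $c=1$, and $d=k-2$ otherwise.
In a graph of minimum degree at least $d$, define
\[
f_1(x)=\begin{cases}3&\deg x=k-2,\\1&\deg x=k-1,\\0&\deg x\ge k,\end{cases}
\qquad\qquad
f_2(x)=\begin{cases}1&\deg x=k-2,\\0&\deg x\ge k-1.\end{cases}
\]
The condition is that every vertex $v$ lies on a path $x\,v\,u\,y$ with
\begin{equation}\label{eq:path}
f_2(x)+f_1(v)+f_1(u)+f_2(y)\le c .
\end{equation}

\begin{claim}\label{cl:path}
Every broadcast graph on $n=2^k-c$ vertices satisfies this condition.
Conversely, a host on $n$ vertices that satisfies it, and in which every vertex has degree at least $d$ and at least $k-4$ outer points, is a broadcast graph.
\end{claim}

\begin{proof}
In a complete broadcast from $v$, no informed vertex is idle in round 1 or 2, as this would lose at least $2^{k-2}>c$.
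So $v$ calls some $u$, and then $v$ and $u$ call some $x$ and $y$.
By \eqref{eq:loss}, the losses of these four vertices are at least the four terms of \eqref{eq:path}.

For the converse, begin with these three calls.
Let each vertex informed by round 8 call, in consecutive rounds, its neighbours other than the one that informed it, until it runs out or round $k$ ends.
By the girth condition these calls form a tree $T_0$ of height at most~9.
Let each other early vertex, informed in round $t\ge9$, call in all $k-t$ remaining rounds through its outer port $p$.
This is allowed, since $k-t\le k-9\le|p|-5$.
A vertex informed in round $t\ge3$ has at least $k-3\ge k-t$ further neighbours, so among the early vertices only $x,v,u,y$ can have any loss.
Their total loss is the left side of \eqref{eq:path}, and Lemma~\ref{lem:completion} applies.
\end{proof}

Call $\deg x-d$ the \emph{excess} of $x$.
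A vertex is \emph{low} if its excess is 0, and \emph{high} otherwise.
We write $Z$ for the total excess, so that a graph has $(dn+Z)/2$ edges.

All the frames in this section have $N=n$ and one or two layers.
An ordinary vertex has degree $d$, with one inner point for each layer.
A special vertex is high, has degree at most 2 in $F$, and has only outer points.
There will be at most $(2+o(1))n/k$ special vertices.
So (F1)--(F3) hold, and every vertex has at least $k-4$ outer points, provided that $W$ has enough points to fill the layers.
If the special vertices have total excess $Z$, then a host has $\ceil{(dn+Z)/2}$ edges.
The point that may be added for parity can only help in \eqref{eq:path}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $c=1$, the path condition says exactly that every low vertex has a high neighbour.
A vertex of excess $e\ge1$ and its neighbours number $k+e\le(k+1)e$.
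Hence $Z\ge n/(k+1)$ in a broadcast graph, which gives the lower bound.

For the upper bound, take $\ceil{n/(k+1)}$ special vertices of degree $k$, with $F$ empty.
They have $k|W|\ge n-|W|$ points, enough for one layer.
In a host, every ordinary vertex then has a special neighbour.
By Claim~\ref{cl:path} the host is a broadcast graph, and it has $\ceil{\frac n2(k-1+\frac1{k+1})}$ edges.
\end{proof}

\subsection{Extension to the orders $2^k-3,\dots,2^k-6$}

We now prove Theorem~\ref{thm:four}.
In each case we bound $Z$ from below using \eqref{eq:path}, and then give a frame whose hosts satisfy \eqref{eq:path}.

\subsubsection{The case $c=6$}
A low vertex with only low neighbours would give a sum of at least 7 in \eqref{eq:path}.
So every low vertex has a high neighbour.
A vertex of excess $e\ge1$ and its neighbours number $k-1+e\le ke$, and hence $Z\ge n/k$.

Take $\ceil{n/k}$ special vertices of degree $k-1$, with $F$ empty and one layer.
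For every $v$ we can choose $u$ so that one of $v,u$ is special.
The sum is then at most $1+3+1+1=6$.

\subsubsection{The case $c=5$}
Call a vertex \emph{lonely} if it has excess 1 and no high neighbour.
If $v$ is low, then $u$ is high; and if $u$ is lonely, then $x$ is high too.
So we can assign each low vertex either wholly to a high neighbour that is not lonely, or in halves to two lonely neighbours.
Assign each high vertex to itself.
A lonely vertex receives at most $1+(k-1)/2$, and any other vertex of excess 1 receives at most $k-1$.
A vertex of excess $e\ge2$ receives at most $k-1+e$.
Each amount is at most $k-1$ times the excess, so $Z\ge n/(k-1)$.

Now let $Z$ be the least integer with $Z\ge n/(k-1)$ and $Z\equiv dn\pmod 2$, and take $Z$ special vertices of degree $k-1$.
If $Z$ is even, let $F$ be a perfect matching.
Then $W$ has $(k-2)Z\ge n-Z$ points.
If $Z$ is odd, let $F$ consist of one three-vertex path and a perfect matching on the rest of $W$.
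In this case $k$ is odd, so $(k-1)Z$ is even while $n$ is odd.
Thus $W$ has $(k-2)Z-1\ge n-Z$ points.
In both cases we can form one layer.

For ordinary $v$, let $u$ be its neighbour in the layer and $y$ an $F$-neighbour of $u$. The sum is at most 5.
For special $v$, let $u$ be an $F$-neighbour. The sum is at most 4.

\subsubsection{The case $c=4$}
If $v$ is low, then $u$ is high.
If $u$ is its only high neighbour, then $u$ has excess at least 2 and $y$ is high.
Also, a vertex of excess 1 must have a high neighbour, or its own sum would be at least 5.

Assign each high vertex to itself, and split each low vertex equally among its high neighbours.
A vertex of excess 1 receives at most $1+(k-2)/2=k/2$.
A vertex of excess $e\ge2$ receives at most $k-2+e$ if it has a high neighbour, and at most $1+(k-2+e)/2$ if not.
Both amounts are at most $ke/2$, so $Z\ge2n/k$.

Let $F$ be a matching with $\ceil{n/k}$ edges, on special vertices of degree $k-1$.
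Form one layer from the first ends of these edges, and another from the second ends.
This is possible because $(k-2)\ceil{n/k}\ge n-2\ceil{n/k}$.
As $n$ is even, a host has $dn/2+\ceil{n/k}$ edges, as required.

For ordinary $v$, let $u$ and $x$ be its neighbours in the two layers and $y$ the $F$-neighbour of $u$.
For special $v$, let $u$ be its $F$-neighbour.
In both cases the sum is at most 4.

\subsubsection{The case $c=3$}
If $v$ is low, then $u$ has excess at least 2 and $x$ is high.
If $v$ is high, then $u$ and $x$ are not both low.
Moreover, two vertices of excess 1 cannot form a component of the graph induced by the high vertices, since either would have sum at least 4.
So every such component has at least two vertices and total excess at least 3.

Let there be $w$ high vertices.
They form at most $\floor{Z/3}$ components, and so span at least $w-\floor{Z/3}$ edges.
Since every low vertex has two high neighbours,
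\begin{equation}\label{eq:c3a}
(k-2)w+Z-2\big(w-\floor{Z/3}\big)\ge2(n-w).
\end{equation}
A vertex of excess $e\ge2$ has at most $k-3+e\le(k-1)(e-1)$ low neighbours, so
\begin{equation}\label{eq:c3b}
(k-1)(Z-w)\ge n-w .
\end{equation}
These are the two inequalities of \eqref{eq:z}, with $Z$ in place of $z$. Hence $Z\ge z$.

Conversely, take $z$ and $w$ as in \eqref{eq:z}.
Since $z=9n/(3k+2)+O(1)$, both ends of that interval equal $(6k-11)n/(3k+2)+O(k)$.
It follows that $w=(2+o(1))n/k$, that $z-w>0$, and that
\[
3w-2z=\frac{3n}{(3k+2)(k-2)}+O(1)\ge3 .
\]
Take $z-w$ special vertices of degree $k$ and $2w-z$ of degree $k-1$.
Their total excess is $z$.
In $F$, match each of the former to its own vertex of the latter kind.
Arrange the remaining $3w-2z$ vertices into $\floor{(3w-2z)/3}$ paths, each with at least three vertices.
Then $F$ has $\floor{z/3}$ components.
By \eqref{eq:c3b} with $Z=z$, we can form one layer from points at vertices of degree $k$.
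By \eqref{eq:c3a}, enough points remain for a second layer.

For ordinary $v$, let $u$ and $x$ be its neighbours in the first and second layers, and $y$ the $F$-neighbour of $u$.
If $v$ lies in a component of $F$ with two vertices, let $u$ be the other one.
If $v$ lies on a longer path of $F$, choose $u$ and one of $x,y$ along that path.
In each case the sum is at most 3.

This completes the proof of Theorem~\ref{thm:four}.\qed

\section{General orders}\label{sec:general}

We turn to Theorem~\ref{thm:general}. Write $\theta=\min\{1,s^2/(2d)\}$.

\subsection{The lower bound}
Let $v$ have degree $d$ in a broadcast graph, and consider a complete broadcast from $v$.
If $v$ were idle in one of the first $d-1$ rounds, its loss would be at least $2^{j+1}>c$.
So in each round $i\le d-1$ it calls some vertex, of excess $e$ say.
Applying \eqref{eq:loss} to both vertices gives $(2^j-1)+(2^{j+1-i-e}-1)\le c$.
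By \eqref{eq:s}, this says that $e\ge s+1-i$.

Give every vertex a charge equal to its excess.
Let each vertex of excess $e\ge1$ keep one unit and send $(e-1)/(d+e)$ to each neighbour; this amount increases with $e$.
Put $t=\lfloor\min\{s,\sqrt{2d}\}\rfloor$.
A vertex of degree $d$ receives at least
\[
\sum_{i=1}^t\frac{t-i}{d+t}=\frac{t(t-1)}{2(d+t)}=\theta-O(d^{-1/2}).
\]
Every other vertex ends with at least $1\ge\theta$.
So the average degree is at least $d+\theta-O(d^{-1/2})$.

\subsection{The frame and the calling rule}
If $s\le\sqrt{2d}$, put $\delta=d$ and $r=\ceil s$.
Otherwise put $\delta=d+1$ and $r=0$. Let
\[
\lambda=\ceil{4\log d},\qquad K=r+\lambda,\qquad e_i=K+\lambda-i\quad(1\le i\le K).
\]
Given $N$ with $2^{d/2}\le N\le2^{200d}$, let $w$ be the least even integer with $w\ge N/\delta$.
The special vertices form classes $W_1,\dots,W_K$, each of size $w$, and $F$ is empty.
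An ordinary vertex has $K$ inner and $\delta-K$ outer points.
A vertex of $W_i$ has $e_i$ inner and $\delta$ outer points.

There are $K$ layers, the $i$th of which takes its outer points from $W_i$.
The inner points of $W_i$ form a further group, whose sides are the points on two halves of $W_i$.
Since $K+\lambda=O(\sqrt d)$, this is a frame.
Its hosts have average degree at most
\begin{equation}\label{eq:avg}
\delta+\frac wN\cdot\frac{(r+2\lambda)^2}2+\frac1N=d+\theta+O\Big(\frac{\log d}{\sqrt d}\Big).
\end{equation}

Each informed vertex gets a \emph{list} of calls, which it makes in consecutive rounds.
An ordinary originator calls $\delta$ neighbours, beginning with its layer neighbours in $W_1,\dots,W_K$ in that order, and $T_0$ is this star.
For a special originator, $T_0$ is a single vertex.
Every vertex other than an ordinary originator makes $|p|-5$ requests at its inner port $p$, followed by $|p'|-5$ requests at its outer port $p'$.
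In Section~\ref{sec:hubs}, a special vertex will also have one extra call, leaving the host, at the start of its list.

If a vertex of the host is informed in round $t$ and its list has length $\ell$, its \emph{waste} is $2^{-t-\ell}$.

\begin{claim}\label{cl:waste}
Follow this rule, with or without the extra calls, for at most $200d$ rounds, allowing vertices to stop before their lists end.
If the originator is special, the total waste is at most $2^{-\delta-1}$.
If it is ordinary, the total waste of the other vertices is at most $2^{-\delta-r-1}$.
\end{claim}

\begin{proof}
Let $x$ be informed in round $t$, and not be an ordinary originator.
At most $2^{t'-t}$ vertices of its subtree are informed in round $t'$.
So the sum of $2^{-t'}$ over its subtree is at most $201d\,2^{-t}$.
Every list has length at least $\delta-10$.
Hence the subtree has waste at most $\Lambda2^{-\delta-t}$, where $\Lambda=2^{10}\cdot201d$.

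If $x\in W_i$ we can do better.
Consider $x$ and its descendants through inner calls alone; they all lie in $W_i$.
One informed in round $t'$ has waste at most $2^{10-\delta-e_i-t'}$.
Its outer calls are made in distinct rounds after round $t'+e_i-5$, so they lead to subtrees of total waste at most $\Lambda2^{5-\delta-e_i-t'}$.
Summing, the subtree of $x$ has waste at most $\Lambda^22^{-\delta-e_i-t}$.

As $e_i\ge\lambda$ and $2^\lambda\ge d^4$, this proves the claim for a special originator.
For an ordinary originator, the other vertices have waste at most
\[
\sum_{i\le K}\Lambda^22^{-\delta-e_i-i}+\sum_{i>K}\Lambda2^{-\delta-i}
\le2^{-\delta-r-\lambda}\big(K\Lambda^22^{-\lambda}+\Lambda\big)\le2^{-\delta-r-1}.\qedhere
\]
\end{proof}

\subsection{The case $k\le200d$}\label{sec:dense}
Take a host with $N=n$.
Form an opening by letting each early vertex follow its list until the list or round $k$ ends.
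The loss of an early vertex is an integer, and is at most $2^k$ times its waste.

For a special originator, Claim~\ref{cl:waste} shows that the early vertices have total loss less than $2^j$, and hence at most $2^j-1\le c$.
An ordinary originator has loss $2^{k-\delta}-1$.
If $\delta=d$, the other early vertices lose less than $2^{j-s}$, and hence at most $2^{j-s}-1$.
The total is then at most $c$, by \eqref{eq:s}.
If $\delta=d+1$, then $j\ge s>\sqrt{2d}$, and the total is at most $2^{j-1}-1+2^{j-2}\le c$.

By Lemma~\ref{lem:completion} the host is a broadcast graph, and \eqref{eq:avg} gives the upper bound.

\subsection{The case $k>200d$}\label{sec:hubs}
Here we join many copies of a smaller host through a small clique of hubs.

\subsubsection{Construction}
Let $G'$ be a host for the same $d,\delta,r$, with $N=2^{40d}-2^{39d+1}$.
By Claim~\ref{cl:waste}, the total waste from any originator is at most $2^{1-d}$.
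So, as in Section~\ref{sec:dense}, Lemma~\ref{lem:completion} gives a complete broadcast of $G'$ in $40d$ rounds.

Put $\ell=\ceil{\log d}$ and $h=\floor{k/3}$.
A \emph{piece} is a rooted tree that its root can inform in $\ell$ rounds, and it is \emph{full} if it has $2^\ell$ vertices.
The last $\ell$ rounds of a complete broadcast partition $G'$ into at most $2^{40d-\ell}$ pieces.
At most $2^{39d+1}$ of them are not full.
So disjoint full pieces cover all but at most $N/d$ vertices of $G'$.

On $n$ vertices, place as many disjoint copies of $G'$ as possible while leaving at least $2^{h+\ell}$ \emph{free} vertices.
Then add edges as follows.
\begin{enumerate}[label=(\alph*)]
\item Extend the full pieces in the copies to a partition of all the vertices into $\ceil{n/2^\ell}$ pieces, at least $2^h$ of which consist of free vertices.
\item Distribute the pieces into $J=\ceil{n/2^{k-h}}$ blocks, each with at most $2^{k-h-\ell}$ pieces, including a piece of free vertices.
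The root of that piece is the \emph{hub} of the block.
Join the roots in each block by a tree that the hub can inform in $k-h-\ell$ rounds.
\item Join every hub to every other free vertex.
\item Join each special vertex to one hub, using distinct hubs within each copy of $G'$.
\end{enumerate}
These steps are possible because $2N\le2^{h-1}\le J\le2^h-1$.
Steps (a) and (b) add $O(n/d)$ edges.
Step (c) adds at most $2^h(2^{h+\ell}+N)=O(n/d)$ edges, and step (d) adds $O(n/\sqrt d)$.
So the average degree is still at most $d+\theta+O(d^{-1/2}\log d)$.

\subsubsection{Analysis}
It suffices to inform all hubs within $h$ rounds.
Each hub then informs its block in $k-h$ rounds, omitting calls to vertices that are already informed.
A free originator lies with the hubs in a clique on at most $2^h$ vertices, so it can do this.

Suppose that the originator lies in a copy of $G'$.
Follow the calling rule for $36d$ rounds, with each special vertex first calling its hub.
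Lemma~\ref{lem:requests} applies, because $2^{36d}\le N/d^{12}$.
Meanwhile, in every round, let each informed hub call a new hub that step (d) did not attach to this copy.
There are at least $J-N\ge2^{36d}$ such hubs.

Call a vertex \emph{active} if it is an informed hub, or an informed vertex of the copy that has not finished its list.
After round $t$, give each active vertex weight $2^{-t}$, so that a call passes half of the caller's weight to the vertex called.
The total weight starts at 1.
It falls only when a vertex finishes its list, and then by the waste of that vertex.
By Claim~\ref{cl:waste}, it falls in all by at most
\[
\omega=2^{-\delta}(1+2^{-r-1}).
\]

A newly called ordinary vertex first calls a special vertex, and a newly called special vertex first calls a hub.
So every active vertex of the copy passes at least $1/8$ of its weight to hubs within the next three rounds.
After $36d$ rounds, the weight left in the copy is thus at most $(7/8)^{12d}\le2^{-2d}$.
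It follows that at least $(1-\omega-2^{-2d})2^{36d}$ hubs are informed.

If $\delta=d$, then $\omega\le2^{-d}(1+2^{-s-1})$ and $s\le\sqrt{2d}$.
If $\delta=d+1$, then $\omega=\frac34\,2^{-d}$.
In either case, by \eqref{eq:s},
\[
\omega+2^{-2d}\le2^{-d}(1+2^{-s})-2^{1-k}=c/2^k .
\]
From now on, the number of informed hubs doubles in each round until all are informed.
Since $(1-c/2^k)2^h=n/2^{k-h}$, all $J$ hubs are informed by round $h$.

This completes the proof of Theorem~\ref{thm:general}.\qed

\end{document}
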